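\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Lie}{Lie}
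\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\modality}{mod}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ssrank}{ssrank}

\title[Commuting varieties of parabolic subalgebras]
{A short proof of the irreducibility criterion for commuting varieties
of parabolic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fp$ be the Lie algebra of a parabolic subgroup of a connected reductive
group, in characteristic zero or in pretty good characteristic.
Goddard and Goodwin showed that irreducibility of the variety of commuting pairs
in $\fp$ is equivalent to a family of modality inequalities, one for each Levi
subgroup.  We give a short inductive proof of their theorem.
It uses no sheets or decomposition classes, and no separability of orbit maps
for the parabolic subgroup.  Nor does it assume the theorem of Richardson and
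Levy on the commuting variety of a reductive Lie algebra, which it reproves
as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p \ge 0$ and a connected
reductive $k$-group $G$, with Lie algebra $\fg$.  Throughout, $p$ is either zero or
pretty good for $G$ in the sense of Herpel \cite{He}; see Section
\ref{S:notation} for the definition.

To a subalgebra $\fk$ of $\fg$ one attaches its commuting variety
$$
\cC(\fk) = \{(X,Y) \in \fk \times \fk \mid [X,Y] = 0\}.
$$
Irreducibility of $\cC(\fg)$ is due to Motzkin--Taussky \cite{MT} and
Gerstenhaber \cite{Ge} for $\mathfrak{gl}_n$, to Richardson \cite{Ri2} for $p=0$,
and to Levy \cite{Le} for $p>0$.  For a parabolic subalgebra the commuting variety
can be reducible.  Keeton \cite{Ke} found a criterion for Borel subalgebras when
$p = 0$, and Goddard and Goodwin \cite[Theorem 1.1]{GG} obtained the general
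result below.  Here $\cN(\fk)$ is the set of nilpotent elements of $\fk$,
$\ssrank$ stands for semisimple rank, and $\modality$ is the modality, defined in
Section \ref{S:modality}.  The group $G$ counts as one of its own Levi subgroups.

\begin{theorem}[Goddard--Goodwin] \label{T:main}
For a parabolic subgroup $P$ of $G$ with Lie algebra $\fp$, and a maximal torus $T$
of $P$, the following are equivalent.
\begin{itemize}
\item[(i)] The variety $\cC(\fp)$ is irreducible.
\item[(ii)] Every Levi subgroup $H$ of $G$ with $T \subsetneq H$ satisfies
$$
\modality(P \cap H : \cN(\fp \cap \fh)) < \ssrank H.
$$
\end{itemize}
When they hold, $\cC(\fp)$ has dimension $\dim \fp + \rank G$.
\end{theorem}

The purpose of this paper is to simplify the proof.  The argument in \cite{GG},
which is the only earlier one known to us, has three main ingredients.
The first is the separability of every orbit map of $P$ on $\fp$, established there
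by embedding $P$ in a parabolic subgroup of a general linear group.
The second is the Richardson--Levy theorem.
The third is a partition of $\cC(\fp)$ into irreducible pieces, indexed by Levi
subgroups and sheets.  We dispense with all three.

By induction on $\dim G$, an unwanted component of $\cC(\fp)$ can only consist of
pairs that are nilpotent modulo the centre of $\fg$.  Its dimension is then
estimated from both sides.
For the upper bound, a Springer isomorphism embeds the commuting nilpotent pairs
in the variety of stabilizers, whose dimension is given by the modality whether or
not orbit maps are separable.
The lower bound comes from counting equations.  The point is that for $P = G$ the
naive count falls short by exactly one, and that one equation is redundant,
because $[X,Y]$ is orthogonal to $X$ under an invariant form.

Several ideas are borrowed.  Induction through the centralizer of a semisimple
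part is the method of \cite{Ri2} and \cite{Le}, where the remaining pairs are
deformed using the structure theory of distinguished nilpotent elements.
Lemmas \ref{L:main} and \ref{L:lower}(b), and the fibre count in the proof that (i)
implies (ii), are adapted from \cite[Section 5]{GG}; we prove them in full.
Springer isomorphisms were applied to commuting varieties in
\cite[Proposition 5.6]{GG} and by Farnsteiner \cite{Fa}.  For a Borel subgroup,
Lemma \ref{L:upper} is one half of the dimension formula in \cite{Fa}, which
extends work of Goodwin and R\"ohrle \cite{GR}.
The orthogonality relation is the familiar syzygy $\tr(X[X,Y]) = 0$, and syzygies
built from the Killing form appear for instance in \cite{Go}.  We do not know
of an earlier proof of irreducibility based on this relation.

Among related results, Boos and Bulois \cite{BB} determine the parabolic subgroups
of $\mathrm{GL}_n$ having finitely many orbits on $\cN(\fp)$.  Recently Sempliner
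and Yang \cite{SY} have shown that the commuting scheme of $\fg$ is normal and
Cohen--Macaulay when $p$ is zero or large enough.  Neither result is used here.

Beyond textbook material, we quote only three standard facts about $G$: the
finiteness of the number of nilpotent orbits, the existence of a Springer
isomorphism, and the existence of an invariant form.  They are stated in Section
\ref{S:notation}, and none of them involves $P$ or a commuting variety.
For $p=0$ the last two amount to the exponential map and the Killing form.

\section{Modality and commuting pairs} \label{S:modality}

Varieties are allowed to be reducible, and the dimension of a constructible set is
that of its closure.  Suppose that a linear algebraic group $K$ acts on a variety
$V$.  The points whose orbit has dimension $j$ form a locally closed subset $V_j$,
and the \emph{modality} of the action is
$$
\modality(K:V) = \max \{\dim V_j - j \mid V_j \ne \varnothing\}.
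$$
It is zero if there are only finitely many orbits.
The following well-known count needs no assumption on the characteristic.

\begin{lemma} \label{L:count}
Let $V$ be a closed subvariety of $\fk = \Lie K$ stable under the adjoint action.
Then
\begin{itemize}
\item[(a)] $\dim \{(X,g) \in V \times K \mid g \cdot X = X\}
= \dim K + \modality(K:V)$;
\item[(b)] $\dim \{(X,Y) \in V \times \fk \mid [X,Y] = 0\}
\ge \dim K + \modality(K:V)$.
\end{itemize}
\end{lemma}

\begin{proof}
Project to $V$.  In (a) the fibre over $X \in V_j$ is the stabilizer of $X$, of
dimension $\dim K - j$.  In (b) the fibre contains the Lie algebra of this
stabilizer.  Now add $\dim V_j$ and maximize over $j$.
\end{proof}

\section{Notation and standard facts for reductive groups} \label{S:notation}

From now on $P$ and $T$ are as in Theorem \ref{T:main}, and $r = \rank G$.
Lie algebras of groups are denoted by the matching gothic letters.
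We write $\fc_\fg(X)$ for the centralizer of $X$ in $\fg$, and $\fz(\fh)$ for the
centre of $\fh$, with $\fz = \fz(\fg)$.

Choose a cocharacter $\lambda$ of $T$ such that $P$ is the set of $g \in G$ for which
$\lim_{t \to 0} \lambda(t) g \lambda(t)^{-1}$ exists \cite[8.4.5]{Sp}.
Then $\fp$ is the sum of the nonnegative weight spaces of $\lambda$.  We have
$\fp = \fl \oplus \fu_P$, where $L$ is the Levi subgroup centralizing $\lambda$ and
$\fu_P$ is the ideal spanned by the positive weight spaces.
For a Levi subgroup $H \supseteq T$ of $G$, the group $P \cap H$ is the parabolic
subgroup of $H$ defined by $\lambda$, and its Lie algebra is $\fp \cap \fh$.  Put
$$
m(H) = \modality(P \cap H : \cN(\fp \cap \fh)).
$$
The Jordan components $X_s$ and $X_n$ of $X \in \fp$ lie in $\fp$ and commute with
$\fc_\fg(X)$, and $X_s$ is $P$-conjugate to an element of $\ft$; see
\cite[4.4, 11.8]{Bo}.

Let $\Phi \subseteq X^*(T)$ be the set of roots.  The prime $p$ is \emph{pretty good}
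if, for every $\Psi \subseteq \Phi$, neither $X^*(T)/\ZZ\Psi$ nor
$X_*(T)/\ZZ\Psi^\vee$ has $p$-torsion \cite[Definition 2.11]{He}.  This property
clearly passes to Levi subgroups, and it implies that $p$ is good
\cite[Lemma 2.12]{He}.  We record a standard consequence.

\begin{lemma} \label{L:levi}
For each $s \in \ft$ there is a Levi subgroup $H \supseteq T$ with $\fc_\fg(s) = \fh$.
For each Levi subgroup $H \supseteq T$, the centre $\fz(\fh)$ is a subspace of $\ft$ of
dimension $r - \ssrank H$, and
$\fz(\fh)^\reg = \{s \in \fz(\fh) \mid \fc_\fg(s) = \fh\}$ is open and dense in it.
\end{lemma}

\begin{proof}
Let $\Psi \subseteq \Phi$.  As $X^*(T)/\ZZ\Psi$ has no $p$-torsion, the span of $d\Psi$ in
$\ft^* = X^*(T) \otimes k$ has dimension $\rank \ZZ\Psi$.
Comparing $\Psi$ with $\Psi \cup \{\alpha\}$, we see that a root $\alpha$ lies in $\QQ\Psi$
exactly when $d\alpha$ lies in the span of $d\Psi$.
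In particular no $d\alpha$ is zero, so $\fz(\fh)$ is the common kernel in $\ft$ of the
differentials of the roots of $H$.
All assertions now follow, because the root systems of the Levi subgroups containing
$T$ are the subsets $\Psi$ with $\Psi = \Phi \cap \QQ\Psi$.
\end{proof}

The three facts that we quote are the following.

\begin{itemize}
\item[(F1)] The number of $G$-orbits in $\cN(\fg)$ is finite; see \cite{Ri1} and
\cite[\S2.8]{Ja}.
\item[(F2)] There is a $G$-equivariant isomorphism $\phi$ from $\cN(\fg)$ to the variety
of unipotent elements of $G$; see \cite[Corollary 5.5]{He}.
\item[(F3)] There is a nondegenerate bilinear form $\beta$ on $\fg$ such that
$\beta([X,Y],W) = -\beta(Y,[X,W])$ for all $X,Y,W \in \fg$.
\end{itemize}

For $p > 0$, (F3) is read off from \cite[Theorem 5.2]{He}.  By that theorem $G$ is
obtained, through separable isogenies and removals of direct factors that are tori,
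from a group $G'$ whose Lie algebra has a nondegenerate $G'$-invariant form.  Thus
$\fg' \cong \fg \oplus \fa$ with $\fa$ abelian, and this $\fg$-module is self-dual.
Cancelling the trivial summand $\fa$ by the Krull--Schmidt theorem gives
$\fg \cong \fg^*$, which is (F3).

\section{Commuting nilpotent pairs in a parabolic subalgebra}

In this section we bound the dimension of
$\cC^\nil(\fp) = \cC(\fp) \cap (\cN(\fp) \times \cN(\fp))$.
The lemma below takes the place of the separability theorem of \cite{GG}.

\begin{lemma} \label{L:upper}
We have $\dim \cC^\nil(\fp) \le \dim \fp - \dim \fz + m(G)$.
\end{lemma}

\begin{proof}
Let $(X,Y) \in \cC^\nil(\fp)$ and put $u = \phi(Y)$, with $\phi$ as in (F2).
Since $\lambda(t) \cdot Y$ has a limit in $\cN(\fg)$ as $t \to 0$, its image
$\lambda(t) u \lambda(t)^{-1}$ has a limit in $G$.  Hence $u \in P$.
Next, differentiate the identity
$$
g u g^{-1} u^{-1} = \phi(g \cdot Y)\, u^{-1}
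$$
at $g = 1$ in the direction $X$.  The left side gives $X - u \cdot X$.  The right side
gives $0$, because the derivative of $g \mapsto g \cdot Y$ in this direction is
$[X,Y] = 0$.  Hence $u \cdot X = X$.

Let $Z$ be the largest central torus of $G$; its dimension is
$r - \ssrank G = \dim \fz$.  We obtain a morphism
$$
Z \times \cC^\nil(\fp) \longrightarrow
\{(X,g) \in \cN(\fp) \times P \mid g \cdot X = X\},
\qquad (z,X,Y) \longmapsto (X, z\phi(Y)).
$$
It is injective, since $z$ and $\phi(Y)$ are the Jordan components of $z\phi(Y)$.
The target has dimension $\dim \fp + m(G)$ by Lemma \ref{L:count}(a).
\end{proof}

\section{Irreducibility of \texorpdfstring{$\cC(\fp)$}{C(p)}}

Two more lemmas precede the proof of Theorem \ref{T:main}.  The first identifies one
component of $\cC(\fp)$.  Write $\ft^\reg = \fz(\ft)^\reg$, and set
$$
\cC^\rs(\fp) = \{(X,Y) \in \cC(\fp) \mid \dim \fc_\fg(X_s) = r\},
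\qquad
\cC_0(\fp) = \overline{P \cdot (\ft \times \ft)}.
$$

\begin{lemma} \label{L:main}
The set $\cC^\rs(\fp)$ is open in $\cC(\fp)$.  Its closure is $\cC_0(\fp)$, which is an
irreducible component of $\cC(\fp)$ of dimension $\dim \fp + r$.
\end{lemma}

\begin{proof}
For $X \in \fp$, the multiplicity of $0$ as an eigenvalue of $\ad_\fg X$ is
$\dim \fc_\fg(X_s)$, which is at least $r$.  So equality defines an open subset of
$\fp$.  This subset is $P \cdot \ft^\reg$, since $X_s \in \ft^\reg$ forces
$X_n \in \cN(\ft) = \{0\}$.
Therefore $\cC^\rs(\fp)$ is open and equals $P \cdot (\ft^\reg \times \ft)$, so it is
irreducible with closure $\cC_0(\fp)$.  It projects onto the nonempty open subset
$P \cdot \ft^\reg$ of $\fp$, with fibres of dimension $r$.
\end{proof}

The second lemma rests on Krull's theorem: in an irreducible variety, each component
of the zero set of $e$ regular functions has codimension at most $e$.

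\begin{lemma} \label{L:lower}
\leavevmode
\begin{itemize}
\item[(a)] An irreducible component of $\cC(\fg)$ not contained in $\fz \times \fz$ has
dimension at least $\dim \fg + \dim \fz + 1$.
\item[(b)] If $\cC(\fl) = \cC_0(\fl)$, then no irreducible component of $\cC(\fp)$ has
dimension less than $\dim \fp + r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By symmetry we may suppose that the component contains a point $(X_0,Y_0)$ with
$X_0 \notin \fz$.  Write $\fg = \fz \oplus kX_0 \oplus V$, and let
$O = \fg \setminus (\fz \oplus V)$.  For $X \in O$ we still have
$\fg = \fz \oplus kX \oplus V$, and (F3) gives
$$
\beta([X,Y],W) = -\beta(Y,[X,W]) = 0
\quad \text{for all } Y \in \fg \text{ and } W \in \fz \oplus kX.
$$
So on the open set $O \times \fg$, the condition $[X,Y] = 0$ is equivalent to
$\beta([X,Y],V) = 0$.  These are $\dim \fg - \dim \fz - 1$ equations on an irreducible
variety of dimension $2\dim \fg$, and Krull's theorem applies.

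(b) The projection $\fp \to \fl$ is a Lie algebra homomorphism with kernel $\fu_P$.
Hence $\cC(\fp)$ lies in the preimage $\cC(\fl) \times \fu_P \times \fu_P$ of $\cC(\fl)$,
and on this preimage the bracket takes values in $\fu_P$.
By Lemma \ref{L:main} for $L$, the preimage is irreducible of dimension
$\dim \fp + r + \dim \fu_P$.  Within it, $\cC(\fp)$ is defined by $\dim \fu_P$ equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:main}, condition (i) says that $\cC(\fp) = \cC_0(\fp)$, and it implies
the dimension formula.

\smallskip
\emph{Proof that \textup{(ii)} implies \textup{(i)}.}
We use induction on $\dim G$, the case $G = T$ being trivial.
Let $H \ne G$ be a Levi subgroup containing $T$.  Levi subgroups of $H$ are Levi
subgroups of $G$, so the pair $(H, P \cap H)$ inherits (ii).  By induction,
\begin{equation} \label{e:induction}
\cC(\fp \cap \fh) = \cC_0(\fp \cap \fh) \subseteq \cC_0(\fp).
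\end{equation}

Let $(X,Y) \in \cC(\fp)$ with $X_s \notin \fz$.  After conjugating by $P$ we have
$X_s \in \ft$.  By Lemma \ref{L:levi}, $\fc_\fg(X_s) = \fh$ for some $H$ as above, and
both $X$ and $Y$ lie in $\fp \cap \fh$.  So $(X,Y) \in \cC_0(\fp)$ by \eqref{e:induction}.
The same holds if $Y_s \notin \fz$.  Thus
$$
\cC(\fp) \setminus \cC_0(\fp) \subseteq (\fz \times \fz) + \cC^\nil(\fp).
$$
Suppose that $\cC(\fp)$ has an irreducible component $\cX \ne \cC_0(\fp)$.  Then
$\cX \setminus \cC_0(\fp)$ is dense in $\cX$, so Lemma \ref{L:upper} yields
\begin{equation} \label{e:small}
\dim \cX \le \dim \fp + \dim \fz + m(G).
\end{equation}

If $P = G$, then $m(G) = 0$ by (F1).  Also $\cX$ is not contained in
$\fz \times \fz \subseteq \cC_0(\fp)$, so \eqref{e:small} contradicts
Lemma \ref{L:lower}(a).

If $P \ne G$, then $\cC(\fl) = \cC_0(\fl)$ by \eqref{e:induction} with $H = L$.
Condition (ii) gives $m(G) < \ssrank G = r - \dim \fz$, so \eqref{e:small} contradicts
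Lemma \ref{L:lower}(b).

Hence there is no such $\cX$, and (i) holds.

\smallskip
\emph{Proof that \textup{(i)} implies \textup{(ii)}.}
Let $H \supsetneq T$ be a Levi subgroup.  By Lemma \ref{L:count}(b), the variety
$\cE = \{(n,Y) \in \cC(\fp \cap \fh) \mid n \text{ is nilpotent}\}$ has dimension at
least $\dim (\fp \cap \fh) + m(H)$.  Consider
$$
\psi : P \times \fz(\fh)^\reg \times \cE \longrightarrow \cC(\fp),
\qquad (g,s,n,Y) \longmapsto (g \cdot (s+n),\, g \cdot Y).
$$
The semisimple part of $g \cdot (s+n)$ is $g \cdot s$, whose centralizer is $g \cdot \fh$.
So the image of $\psi$ misses the dense open set $\cC^\rs(\fp)$, and by (i) it has
dimension less than $\dim \fp + r$.

On a fibre of $\psi$ the subalgebra $g \cdot \fh$ is constant, and $g$ determines
$(s,n,Y)$.  So the fibre maps injectively to a coset of the normalizer $N_P(\fh)$.
Now $\fh$ is its own normalizer in $\fg$, being the kernel of the diagonalizable map
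$\ad s$ with $s \in \fh$.  Hence $\Lie N_P(\fh) \subseteq \fp \cap \fh$, and every fibre has
dimension at most $\dim(\fp \cap \fh)$.  Consequently
$$
\dim \fp + r > \dim \fp + \dim \fz(\fh) + \dim \cE - \dim(\fp \cap \fh)
\ge \dim \fp + (r - \ssrank H) + m(H),
$$
that is, $m(H) < \ssrank H$.
\end{proof}

For $P = G$, (F1) shows that $m(H) = 0$ for every $H$, so condition (ii) is automatic.
The argument above has therefore also proved the following.

\begin{corollary}[Richardson, Levy]
The variety $\cC(\fg)$ is the closure of $G \cdot (\ft \times \ft)$.  In particular, it is
irreducible of dimension $\dim \fg + \rank G$.
\end{corollary}

\end{document}
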